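\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newcommand{\de}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}

\begin{document}

\title[Collapsing of torus fibrations via the Schwarz lemma]{Collapsing of torus fibered Calabi-Yau manifolds \\ via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Gross-Tosatti-Zhang and Hein-Tosatti for collapsing Ricci-flat K\"ahler metrics on holomorphic torus fibrations. A Schwarz lemma argument on the universal cover replaces both the construction of a semi-flat form and Tosatti's second-order estimate. No pluripotential theory is used.
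\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Consider compact connected K\"ahler manifolds $(M,\omega_M)$ and $(N,\omega_N)$ of dimensions $\nu=m+n$ and $m$, with $c_1(M)_\R=0$, and a holomorphic surjection $f:M\to N$ with critical set $S$. Suppose that $M_y=f^{-1}(y)$ is a complex $n$-torus whenever $y\notin f(S)$. Write $\omega_0=f^*\omega_N$ and $\omega_t=\omega_0+t\omega_M$. By Yau's theorem \cite{Ya}, for $0<t\leq1$ the class $[\omega_t]$ contains exactly one Ricci-flat K\"ahler metric $\ti\omega_t$.

This note gives a new proof of the following result.

\begin{theorem}\label{main}
If $K\subset M\setminus f^{-1}(f(S))$ is compact and $k\in\N_0$, then
\begin{equation}\label{estimate}
\sup_{0<t\leq1}\|\ti\omega_t\|_{C^k(K,\omega_M)}<\infty.
\end{equation}
\end{theorem}

Theorem \ref{main} is due to Gross-Tosatti-Zhang \cite{GTZ} for projective $M$ and to Hein-Tosatti \cite{HT} in general. Both papers lift $\ti\omega_t$ to a cover on which the fibers become $\C^n$, stretch the fibers, and show that the resulting metrics are locally uniformly Euclidean. After that, local elliptic theory applies. The comparison with the Euclidean metric is the heart of the matter, and there it rests on three ingredients:
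\begin{itemize}
\item[(i)] the bound on the K\"ahler potentials proved by pluripotential theory in \cite{DP,EGZ};
\item[(ii)] Tosatti's estimate $C^{-1}\omega_t\leq\ti\omega_t\leq C\omega_t$ on $K$ \cite{To}, whose proof runs Yau's $L^\infty$ estimate on each fiber and feeds the result into a second-order estimate;
\item[(iii)] a semi-flat form with a scaling property, built from a polarization and a period map to the Siegel upper half-space, and going back to the setting of \cite{GW}.
\end{itemize}
The role of (iii) is stressed in \cite[\S1.3]{HT2}. Hein-Tosatti \cite{HT3} later proved \eqref{estimate} for arbitrary Calabi-Yau fibers, by a much longer blowup argument that again starts from (i) and (ii).

We keep the stretching idea of \cite{GTZ} but use neither (ii) nor (iii), and we derive (i) in a few lines from classical comparison geometry. To state the key step, fix $x\in M\setminus f^{-1}(f(S))$ and a small coordinate ball $B=\{|y|<1\}$ centered at $f(x)$. Let $p:B\times\C^n\to f^{-1}(B)$ be the universal cover, with $p(0,0)=x$; see Section \ref{s:cover}. Let $\delta$ be the Euclidean K\"ahler form of $B\times\C^n$, and put
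$$\lambda_t(y,z)=(y,z/\sqrt t),\qquad p_t=p\circ\lambda_t.$$

\begin{theorem}\label{key}
There is a constant $C$ such that, on $B\times\C^n$ and for all $t\in(0,1]$,
\begin{equation}\label{keyest}
\delta\leq C\,\frac{(1+|z|^2)^2}{(1-|y|^2)^2}\;p_t^*\ti\omega_t.
\end{equation}
\end{theorem}

The idea is to take $\delta$ itself as the reference metric in Yau's Schwarz lemma. Being flat, it contributes no curvature term. It is not invariant under deck transformations, but it exceeds $p_t^*\omega_t$ by at most a factor $C(1+|z|^2)$. The barrier $\log(1+|z|^2)$ is proper on $\C^n$, and its complex Hessian decays by exactly this factor. So the maximum principle applies on the noncompact cover, and the bounded global potential absorbs the error.

Theorem \ref{key} is proved in Section \ref{s:key}. What is new is the argument of Sections \ref{s:cover} and \ref{s:max}; for products with a torus factor, where a flat metric along the fibers exists downstairs, compare Gill's work \cite{Gi} on the K\"ahler-Ricci flow. Section \ref{s:main} deduces Theorem \ref{main} by the local argument of \cite{SW,HT}, which we include for completeness.

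\section{Comparison with the Euclidean metric}\label{s:key}

Constants $C$ are independent of $t$ and may change from line to line. We identify K\"ahler forms with their metrics and write $\Delta_\omega=\tr{\omega}{\ddb}$. Besides Bishop-Gromov volume comparison, we use two classical facts about a Ricci-flat K\"ahler manifold $(X,\omega)$.

The first is the Chern-Lu inequality \cite{Lu,Ya2}. If $F:X\to(Y,\omega_Y)$ is a holomorphic map to a K\"ahler manifold with bisectional curvature at most $\kappa$, where $\kappa\geq0$, then $u=\tr{\omega}{F^*\omega_Y}$ satisfies
\begin{equation}\label{CL}
\Delta_\omega u\geq|\nabla\de F|^2-\kappa u^2,\qquad\text{and}\qquad \Delta_\omega\log u\geq-\kappa u\ \text{ where }u>0.
\end{equation}

The second is that, for compact $X$, the Green's function of mean zero is bounded below by $-C\diam(X)^2/\mathrm{Vol}(X)$, with $C$ depending only on the dimension \cite[Theorem 3.2]{BM}. By Green's formula, for smooth $v$ of mean zero and a constant $a\geq0$,
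\begin{equation}\label{green}
\Delta_\omega v\geq-a\quad\Longrightarrow\quad v\leq Ca\diam(X)^2.
\end{equation}

\subsection{Bounds on the total space}
The logarithm of the ratio of two Ricci-flat volume forms on $M$ is pluriharmonic, hence constant. As $\omega_0^{m+1}=0$, this gives
\begin{equation}\label{vol}
\ti\omega_t^\nu=c_t\,\ti\omega_1^\nu,\qquad c_t=\frac{\int_M\omega_t^\nu}{\int_M\omega_1^\nu}\leq Ct^n.
\end{equation}
In particular all the $\ti\omega_t$ have the same normalized volume measure $\mu$. Write $\ti\omega_t=\omega_t+\ddb\vp_t$ with $\int\vp_t\,d\mu=0$, so that
\begin{equation}\label{lap}
\Delta_{\ti\omega_t}\vp_t=\nu-\tr{\ti\omega_t}{\omega_t}.
\end{equation}

\begin{proposition}\label{global}
On $M$ we have {\rm(a)} $|\vp_t|\leq C$ and {\rm(b)} $\tr{\ti\omega_t}{\omega_0}\leq C$.
\end{proposition}

\begin{proof}
(a) We first bound the diameter. For $q\in M$ let $r=\dist_{\ti\omega_t}(q,\cdot)$ and $\bar r_q=\int r\,d\mu$. Almost everywhere $|dr|^2_{\ti\omega_1}\leq\tr{\ti\omega_1}{\ti\omega_t}$, and
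$$\int\tr{\ti\omega_1}{\ti\omega_t}\,d\mu=\nu\,\frac{\int_M\omega_t\wedge\omega_1^{\nu-1}}{\int_M\omega_1^\nu}\leq\nu.$$
The Poincar\'e inequality of the fixed metric $\ti\omega_1$ gives $\int(r-\bar r_q)^2d\mu\leq b^2/4$, with $b>0$ independent of $q$ and $t$. Hence $\mu\{|r-\bar r_q|\geq b\}\leq1/4$. If $\bar r_q>b$, then Bishop-Gromov for $\ti\omega_t$ yields
$$3\leq\frac{\mu\{r<\bar r_q+b\}}{\mu\{r<\bar r_q-b\}}\leq\left(\frac{\bar r_q+b}{\bar r_q-b}\right)^{2\nu}.$$
So $\bar r_q\leq C$ in all cases. Averaging the triangle inequality gives $\dist_{\ti\omega_t}(q,q')\leq\bar r_q+\bar r_{q'}\leq C$.

Now apply \eqref{green} twice. Since $\Delta_{\ti\omega_1}\vp_t\geq-\tr{\ti\omega_1}{\omega_1}\geq-C$, we get $\vp_t\leq C$. Since $\Delta_{\ti\omega_t}(-\vp_t)\geq-\nu$, we get $-\vp_t\leq C$.

(b) Let $u=\tr{\ti\omega_t}{\omega_0}$, and let $\kappa\geq0$ bound the bisectional curvature of $\omega_N$. By \eqref{CL} and \eqref{lap},
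$$\Delta_{\ti\omega_t}\big(\log u-(\kappa+1)\vp_t\big)\geq u-(\kappa+1)\nu\quad\text{where }u>0.$$
Thus $u\leq(\kappa+1)\nu$ at a maximum of $ue^{-(\kappa+1)\vp_t}$, and (b) follows from (a).
\end{proof}

\begin{rk}
Proposition \ref{global} is known and does not depend on the fibers being tori. Part (a) is ingredient (i). The diameter bound is due to Tosatti \cite{To0} and Zhang \cite{Zh}, whose argument we have varied slightly, and passing from the diameter to the potential is a familiar step \cite{BM,RZ}. Part (b) and its proof are \cite[Lemma 3.1]{To}; see also \cite{ST}.
\end{rk}

\subsection{Growth on the cover}\label{s:cover}
We recall the standard construction of $p$. The number $h^0(M_y,TM_y)=n$ is constant. So by Grauert's theorem there are vertical holomorphic vector fields $V_1,\dots,V_n$ near the fiber through $x$ that restrict to a basis of the translation fields on each fiber. Take a local holomorphic section $s$ of $f$ through $x$ and set $p(y,z)=\exp(\sum z_jV_j)(s(y))$. This map uniformizes each fiber and is a local biholomorphism. Solving $p(y,v_j(y))=s(y)$ by the implicit function theorem extends a lattice basis at $y=0$ to holomorphic maps $v_1,\dots,v_{2n}$, which form an $\R$-basis of $\C^n$ at each $y$ and satisfy
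$$p(y,z+v_j(y))=p(y,z).$$
We choose $B$ so small that all this holds over a neighborhood of $\bar B$.

Write $\delta=\beta+\gamma$, where $\beta=i\sum dy_a\wedge d\bar y_a$ and $\gamma=i\sum dz_j\wedge d\bar z_j$. Then
\begin{equation}\label{base}
\beta\leq C\,p_t^*\omega_0.
\end{equation}

\begin{proposition}\label{growth}
There is a constant $A$ such that, on $B\times\C^n$ and for all $t\in(0,1]$,
$$\delta\leq A(1+|z|^2)\,p_t^*\omega_t,\qquad p_t^*\omega_M^\nu\leq At^{-n}\delta^\nu.$$
\end{proposition}

\begin{proof}
Given a point $(y,z)$, write $z=\sum\xi_jv_j(y)$ with $\xi_j\in\R$, and round each $\xi_j$ toward zero to an integer $k_j$, so that $|k_j|\leq C|z|$. With these integers fixed, let $\sigma=\sum k_jv_j:B\to\C^n$ and $T(y',z')=(y',z'-\sigma(y'))$. Then $p\circ T=p$, and $T(y,z)$ lies in a fixed compact subset of $\bar B\times\C^n$, on which $p^*\omega_M$ and $\delta$ are equivalent. Hence, at the point $(y,z)$,
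$$C^{-1}T^*\delta\leq p^*\omega_M\leq CT^*\delta,$$
with $C$ independent of the point. Since $T$ has Jacobian determinant $1$, and since $dz=T^*dz+d\sigma$ with $|d\sigma|\leq C|z|$, it follows that
$$p^*\omega_M^\nu\leq C\delta^\nu,\qquad \gamma\leq2T^*\gamma+2\sigma^*\gamma\leq Cp^*\omega_M+C|z|^2\beta.$$
Now pull back by $\lambda_t$. The first inequality becomes the volume bound. The second, multiplied by $t$, becomes $\gamma\leq Ct\,p_t^*\omega_M+C|z|^2\beta$. Add $\beta$ to both sides and use \eqref{base}.
\end{proof}

\subsection{The maximum principle}\label{s:max}
We can now prove Theorem \ref{key}. On $B\times\C^n$ put
$$g=p_t^*\ti\omega_t,\qquad u=\tr{g}{\delta},\qquad\vp=\vp_t\circ p_t,\qquad\chi=1-|y|^2,\qquad\rho=1+|z|^2,$$
and, with $A$ as in Proposition \ref{growth}, consider
$$Q=\log\frac{\chi^2u}{\rho^2}-3A\vp.$$
Proposition \ref{growth} and \eqref{lap} give
\begin{equation}\label{good}
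\frac u\rho\leq A\,\tr{g}{p_t^*\omega_t}=A(\nu-\Delta_g\vp).
\end{equation}
The right-hand side is pulled back from the compact manifold $M$, so for fixed $t$ it is bounded, as is $\vp$. Therefore $Q\leq\log(\chi^2/\rho)+O(1)$ for fixed $t$, and $Q$ attains its maximum on $B\times\C^n$.

Since $g$ is Ricci-flat and $\delta$ is flat, \eqref{CL} gives $\Delta_g\log u\geq0$. Direct computation gives $\ddb\log\rho\leq\delta/\rho$ and $\ddb\log\chi\geq-\beta/\chi^2$. Also $\tr{g}{\beta}\leq C$, by \eqref{base} and Proposition \ref{global}(b). Together with \eqref{good} and $\chi\leq1$, these show that
$$\Delta_gQ\geq-\frac{C}{\chi^2}-\frac{2u}{\rho}+\frac{3u}{\rho}-3A\nu\geq\frac u\rho-\frac C{\chi^2}.$$
At a maximum of $Q$ we thus have $\chi^2u/\rho^2\leq\chi^2u/\rho\leq C$. Since $|\vp|\leq C$ by Proposition \ref{global}(a), we get $Q\leq C$ at that point, hence everywhere. So $u\leq C\rho^2/\chi^2$ on $B\times\C^n$. As $\delta\leq ug$, Theorem \ref{key} is proved.

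\section{Estimates of all orders}\label{s:main}

We keep the notation $g=p_t^*\ti\omega_t$ and $u=\tr{g}{\delta}$, and we let $E_r=\{|y|^2+|z|^2\leq r^2\}$.

\subsection{The $C^0$ estimate of $g$}
On $E_{1/2}$, Theorem \ref{key} bounds the eigenvalues of $g$ with respect to $\delta$ from below. Their product is bounded from above, because \eqref{vol} and Proposition \ref{growth} give $g^\nu\leq Ct^n\,p_t^*\omega_M^\nu\leq C\delta^\nu$. Hence
\begin{equation}\label{equiv}
C^{-1}\delta\leq g\leq C\delta\quad\text{on }E_{1/2}.
\end{equation}

\subsection{The $C^1$ estimate of $g$}
This step is Calabi's third-order estimate \cite{Ya}, in the form given in \cite{PSS} and localized as in \cite{SW,HT}. Norms and covariant derivatives are those of $g$.

View the Christoffel symbols $\Gamma_{ij}^k=g^{k\bar b}\de_ig_{j\bar b}$ as a tensor, namely the difference of the connections of $g$ and $\delta$. Put $W=|\Gamma|^2$ and $H=|\nabla\Gamma|^2+|\bar\nabla\Gamma|^2$. Since $\nabla_{\bar b}\Gamma^k_{ij}=-R_{i\bar bj}{}^k$, the second Bianchi identity gives
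$$g^{a\bar b}\nabla_a\nabla_{\bar b}\Gamma_{ij}^k=-\nabla_iR_j{}^k=0.$$
Exchanging $\nabla_a$ and $\nabla_{\bar b}$ here produces only Ricci terms, which vanish. Thus $\Delta_gW=H$. By Cauchy-Schwarz, $|\de W|^2\leq2WH$.

Fix a cutoff function $\psi\geq0$ supported in the interior of $E_{1/2}$ and equal to $1$ on $E_{1/3}$. By \eqref{equiv}, $|\de\psi|$ and $|\Delta_g\psi^2|$ are uniformly bounded, so
$$\Delta_g(\psi^2W)\geq\psi^2H-C\psi\sqrt{WH}-CW\geq-CW.$$
The first inequality of \eqref{CL} for the identity map from $g$ to $\delta$, combined with \eqref{equiv}, gives $\Delta_gu\geq C^{-1}W$. So $\psi^2W+C'u$ is subharmonic on $E_{1/2}$ for a large uniform constant $C'$. On the boundary it equals $C'u$, which is uniformly bounded. We conclude that $W\leq C$ on $E_{1/3}$, and hence $\|g\|_{C^1(E_{1/3},\delta)}\leq C$.

\subsection{Higher derivatives and conclusion}
Expanding $\de_i\de_{\bar\jmath}\log\det g=0$ and using the K\"ahler condition gives
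$$g^{a\bar b}\de_a\de_{\bar b}\,g_{i\bar\jmath}=g^{a\bar e}g^{c\bar b}\,\de_ig_{a\bar b}\,\de_{\bar\jmath}g_{c\bar e}.$$
Read this as a linear equation for each function $g_{i\bar\jmath}$. On $E_{1/3}$ the operator is uniformly elliptic with uniformly Lipschitz coefficients, and the right-hand side is uniformly bounded. Interior $L^q$ estimates \cite[Theorem 9.11]{GT} with $q>2\nu$ and Sobolev embedding therefore bound $g$ in $C^{1,\alpha}$ on a smaller ball, for some $\alpha\in(0,1)$. A $C^{k,\alpha}$ bound on $g$ with $k\geq1$ bounds the coefficients and the right-hand side in $C^{k-1,\alpha}$. Interior Schauder estimates \cite[Chapter 6]{GT} then bound $g$ in $C^{k+1,\alpha}$ on a smaller ball. Keeping all radii above $1/4$, we obtain
\begin{equation}\label{all}
\|g\|_{C^k(E_{1/4},\delta)}\leq C_k\quad\text{for every }k.
\end{equation}

It remains to undo the stretching. We have $p^*\ti\omega_t=(\lambda_t^{-1})^*g$, so each coefficient of $p^*\ti\omega_t$ at $(y,z)$ is the corresponding coefficient of $g$ at $(y,\sqrt t\,z)$, multiplied by $1$, $\sqrt t$ or $t$. Since $t\leq1$, the bound \eqref{all} holds with $p^*\ti\omega_t$ in place of $g$. The map $p$ is a local biholomorphism independent of $t$, so \eqref{estimate} holds on a fixed neighborhood of $x=p(0,0)$. Finitely many such neighborhoods cover $K$, and Theorem \ref{main} follows.

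\begin{rk}
Ingredient (ii) is now a corollary for torus fibers: by \eqref{equiv}, both $p^*\ti\omega_t$ and $p^*\omega_t$ are uniformly equivalent to $\beta+t\gamma$ on $E_{1/4}$. Also, $\lambda_t^{-1}$ embeds $(E_{1/4},p^*\ti\omega_t)$ isometrically into $(E_{1/4},g)$. So \eqref{equiv} and \eqref{all} recover the uniform bound on the curvature of $\ti\omega_t$ over $K$ from \cite{GTZ,HT}.
\end{rk}

\end{document}
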